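\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\T}{\top}
\newcommand{\F}{\mathfrak F}
\newcommand{\h}{\mathfrak h}
\newcommand{\sL}{\mathsf L}
\newcommand{\sC}{\mathsf C}
\newcommand{\sa}{\mathsf a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ps}[1]{\langle #1\rangle}

\begin{document}

\title{Exponential relaxation of a spin in a self-consistent Gaussian field,\\
with application to spin and energy diffusion\\ in high-dimensional Heisenberg magnets}
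\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two related results. The first concerns the equations of spin dynamic
mean-field theory, in which a spin precesses in a Gaussian field whose
covariance is the autocorrelation of that same spin. We show that their
solution decays exponentially for every XYZ coupling that is not of Ising type.
The proof rests on a positive commutator on a space of labelled trees.\\
The second concerns transport in the quantum XYZ model on $\ZZ^d$ at infinite
temperature, for an arbitrary spin. We show that transport is normal in the
limit $d\to\infty$. The Green--Kubo coefficients of the energy, and of the
magnetization when it is conserved, are finite and positive, and are explicit
integrals of the mean-field solution. At finite $d$, the mean square
displacements grow linearly up to times of order $\log d$.
\end{abstract}

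\section{Introduction}

A hot magnet is the standard example of an isolated quantum system that is
expected to obey a diffusion law. Its basic model is the XYZ Hamiltonian
\[
H\ \propto\ \frac1{\sqrt{2d}}\sum_{\{x,y\}:\,|x-y|=1}
\bigl(J_1s_x^1s_y^1+J_2s_x^2s_y^2+J_3s_x^3s_y^3\bigr)
\]
for quantum spins on $\ZZ^d$. The energy is conserved, and so is the third
component of the magnetization when $J_1=J_2$. A local excess of either quantity
should spread with a mean square displacement that is linear in time. The slope
is the Green--Kubo coefficient, the time integral of the current
autocorrelation. Showing from a Hamiltonian dynamics, without noise or
reservoirs, that such an integral converges to a positive number is a
long-standing problem \cite{BLR00}.

Physicists have estimated these coefficients since de Gennes \cite{dG58}. They
either close the hierarchy of correlation functions by an approximation
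\cite{BM65,BH70,TK21}, or assume that the integral converges and extrapolate
from short times \cite{Kop93}. The hierarchy closes without approximation when
$d\to\infty$. Each spin then precesses in a classical Gaussian field that is
determined self-consistently. These equations were studied by Zobov
\cite{Zob88,Zob90}, and were developed into spin dynamic mean-field theory by
Gr\"a{\ss}er, Bleicker, Hering, Yarmohammadi and Uhrig \cite{GBH21}; see
\cite{BGU26} for finite temperature.

Transport depends on the behavior of their solution at long times. The available
information consists of Taylor coefficients, singularities at complex times,
high-frequency tails and numerical solutions. A decay faster than any power is
suggested by the discussion in \cite{Pro26}, but we know of no proof that the
solution even tends to zero. The equations contain no small parameter. Moreover,
a Gaussian field does not always relax a spin: a static one preserves the
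component parallel to it.

In this paper we prove exponential decay for all couplings except the Ising
ones, for which it is false. The Heisenberg and XY models are included. We
deduce that spin and energy transport are normal in infinite dimension. For this
we need the reduction to one spin in a quantitative form that also covers the
currents, and we prove it in full.

Let us position the method. The trees with doubled bonds that dominate the
moments at large $d$ are described in \cite{Zob00}. Rigorous expansions over
labelled trees were developed for message passing algorithms by Bayati, Lelarge
and Montanari \cite{BLM15}, and for sparse variance profiles by Hachem
\cite{Hac24}. We use their counting scheme, in which leaves are summed against
the variance profile and every additional coincidence costs a small factor.
Splitting a large-degree generator into raising and lowering parts is a device
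of \cite{HO07}, and it underlies the theory of operator growth \cite{PCA19}. To
pass from a positive commutator \cite{Mou81} to exponential decay we use a
non-unitary change of basis, as in complex deformation \cite{JP96} and
hypocoercivity \cite{Vil09}. The new ingredients are the inequality of
Lemma~\ref{sos} and the recursion of Lemma~\ref{step}. A rigorous
high-dimensional limit in another regime, with couplings of order $1/d$, is
obtained in \cite{FPP25}.

Section~\ref{s2} states the results on the self-consistent equations, and
Section~\ref{s3} those on the quantum magnet. They are proved in
Sections~\ref{s4} and~\ref{s5} respectively.

\section{The self-consistent spin: problem statement and results}\label{s2}

Fix $J=(J_1,J_2,J_3)\in\RR^3$, and put $\lambda_a=|J|^2-J_a^2$ and
$\lambda=\min_a\lambda_a$. The letter $C$ denotes positive constants that depend
only on $J$ and may vary between occurrences.

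Let $\mathcal C$ be the set of triples $G=(G_1,G_2,G_3)$ of continuous, real,
positive definite functions on $\RR$ with $G_a(0)=1$. Given $G\in\mathcal C$,
let $B=(B_1,B_2,B_3)$ consist of independent centered Gaussian processes with
$\EE B_a(t)B_a(s)=J_a^2G_a(t-s)$. Define the random rotation $R(t)$ by $R(0)=I$
and $\frac{d}{dt}R(t)v=B(t)\times R(t)v$ for $v\in\RR^3$. The self-consistent
equations are
\begin{equation}\label{sc}
G_a(t)=\EE R_{aa}(t),\qquad t\geq0,\quad a=1,2,3.
\end{equation}

\begin{proposition}\label{exist}
The system \eqref{sc} has a unique solution in $\mathcal C$. It is smooth, each
of its derivatives is bounded, and $G_a''(0)=-\lambda_a$.
\end{proposition}

From now on $G$ denotes this solution.

\begin{assumption}\label{ass}
At least two of $J_1,J_2,J_3$ are non-zero. Equivalently, $\lambda>0$.
\end{assumption}

\begin{theorem}\label{decay}
Under Assumption~\ref{ass}, there is $\gamma=\gamma(J)>0$ such that
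\[
|G_a(t)|\leq4e^{-\gamma|t|},\qquad t\in\RR,\quad a=1,2,3.
\]
\end{theorem}

The assumption is necessary. If $\lambda_a=0$, the field is parallel to the
$a$th axis and $G_a\equiv1$.

The theorem implies that the spectral measure of $G_a$ has a density that is
analytic in a strip. Every derivative of $G_a$ also decays exponentially, by
Landau's inequality $\sup|f'|^2\leq4\sup|f|\,\sup|f''|$ on the half-lines
$[t,\infty)$.

\section{Application to transport in XYZ magnets}\label{s3}

Let $\Lambda$ be a finite set with real weights $w_{xy}=w_{yx}$ and $w_{xx}=0$.
Call $x$ and $y$ neighbors if $w_{xy}\neq0$. Let $q-1$ be the largest number of
common neighbors of two distinct sites.

\begin{hypothesis}\label{h1}
We have $\sum_yw_{xy}^2=1$ for every $x$, and
$\kappa:=q\max_{x,y}w_{xy}^2\leq1$.
\end{hypothesis}

Each site carries a quantum spin $S\in\{\frac12,1,\frac32,\ldots\}$. Let $\tau$
be the normalized trace and $\rho=\sqrt{S(S+1)/3}$. Let $s_x^a$ be the spin
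operators divided by $\rho$, so that
\[
\tau(s_x^as_x^b)=\delta_{ab},\qquad
\rho[s_x^a,s_x^b]=i\sum_c\varepsilon_{abc}s_x^c,\qquad \|s_x^a\|\leq\sqrt3.
\]
The Hamiltonian is $H=\sum_{\{x,y\}}h_{xy}$ with
$h_{xy}=\rho\,w_{xy}\sum_cJ_cs_x^cs_y^c$. We write $\cL=i[H,\cdot\,]$ and
$A(t)=e^{t\cL}A$.

\begin{theorem}\label{local}
Let Hypothesis~\ref{h1} hold, let $o\in\Lambda$, and put
$F_a(t)=\tau(s_o^a(t)s_o^a)$. Then
\[
|F_a(t)-G_a(t)|\leq C\sqrt\kappa\,e^{Ct},\qquad t\geq0.
\]
If Assumption~\ref{ass} also holds, then
$\int_{t_0}^{t_0+\log(1/\kappa)}F_a(t)^2\,dt\leq C$ for every $t_0\in\RR$.
\end{theorem}

The second bound concerns arbitrarily late times. It shows that the long-time
average of $F_a^2$ is at most $C/\log(1/\kappa)$, whatever the volume.

\begin{hypothesis}\label{h2}
$\Lambda=(\ZZ/\ell\ZZ)^d$ with $\ell\geq5$ and $d\geq2$. The weight is
$w=(2d)^{-1/2}$ between nearest neighbors, and zero otherwise.
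\end{hypothesis}

In this case Hypothesis~\ref{h1} holds with $q=3$ and $\kappa=3/(2d)$. The energy
density is $h_x=\frac12\sum_yh_{xy}$. For neighbors $x,y$, define the currents
\[
j^E_{xy}=i[h_x-h_y,h_{xy}],\qquad
j^S_{xy}=wJ_1(s_x^1s_y^2-s_x^2s_y^1).
\]
They satisfy $\cL h_x=-\sum_yj^E_{xy}$ and, when $J_1=J_2$,
$\cL s^3_x=-\sum_yj^S_{xy}$. All statements carrying the index $S$ assume
$J_1=J_2$. Let $\bu$ be the first unit vector of the lattice. For
$\#\in\{S,E\}$, put $I^\#=\sum_xj^\#_{x,x+\bu}$ and
\[
K_S(t)=\frac{d}{|\Lambda|}\,\tau\bigl(I^S(t)I^S\bigr),\qquad
K_E(t)=\frac{d}{\tau(H^2)}\,\tau\bigl(I^E(t)I^E\bigr).
\]
The factor $d$ accounts for the sum over the $d$ directions. For the infinite
system on $\ZZ^d$, the mean square displacements are
\[
\sigma_S^2(t)=\sum_{x}|x|^2\,\tau\bigl(s_x^3(t)s_0^3\bigr),\qquad
\sigma_E^2(t)=\frac{2}{\rho^2|J|^2}\sum_{x}|x|^2\,\tau\bigl(h_x(t)h_0\bigr).
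\]
The prefactor in $\sigma_E^2$ gives the energy correlation total mass one.

\begin{theorem}\label{transport}
Let Assumption~\ref{ass} hold, and define
\[
k_S=J_1^2G_1^2,\qquad
k_E=\frac1{2|J|^2}\sum_aJ_a^2\bigl((G_a')^2-G_aG_a''\bigr).
\]
\begin{enumerate}
\item Under Hypothesis~\ref{h2}, $|K_\#(t)-k_\#(t)|\leq Ce^{Ct}/\sqrt d$ for
$t\geq0$.
\item The Green--Kubo coefficients $\cD_\#=\int_0^\infty k_\#(t)\,dt$ are finite
and strictly positive, and
\[
\cD_S=J_1^2\int_0^\infty G_1(t)^2\,dt,\qquad
\cD_E=\frac1{|J|^2}\sum_aJ_a^2\int_0^\infty G_a'(t)^2\,dt.
\]
\item On $\ZZ^d$, for all $d\geq2$ and $t\geq0$,
\[
\bigl|\sigma_\#^2(t)-2\cD_\#t\bigr|\leq C\bigl(1+e^{Ct}/\sqrt d\,\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Thus $\lim_{t\to\infty}\lim_{d\to\infty}\sigma_\#^2(t)/(2t)=\cD_\#$, and the
linear law holds with bounded error for $t\leq\log d/(2C)$. The coefficients do
not depend on the spin. The expression for $k_S$ is the decoupling of the current
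autocorrelation used in the classical approximate theories \cite{BM65,BH70}.
\end{remark}

\begin{remark}
We do not treat transport in the limit $t\to\infty$ at fixed $d$, where the
autocorrelation of a conserved density is expected to decay like $t^{-d/2}$. Our
results concern the second moment of the correlation profile, and we do not
derive the diffusion equation for the whole profile.
\end{remark}

\section{Proofs of Proposition~\ref{exist} and Theorem~\ref{decay}}\label{s4}

Hilbert spaces are real, $\T$ denotes the adjoint, and $X_s=(X+X^\T)/2$. We use
two standard facts.
\begin{itemize}
\item \emph{Nelson's theorem} \cite[Th.~X.39]{RS75}. An antisymmetric operator
whose domain contains a dense set of analytic vectors is essentially
skew-adjoint.
\item \emph{The Trotter--Kato theorem} \cite[Th.~III.4.8]{EN00}. If generators of
contraction semigroups converge, on a core, to the generator of a contraction
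semigroup, then the semigroups converge strongly.
\end{itemize}

\subsection{The tree structure}

Consider finite rooted trees whose vertices have labels in $\{1,2,3\}$, up to
isomorphism. Let $\F$ be the space of functions $\psi$ of such a tree with
\[
\|\psi\|^2=\sum_T\frac{\psi(T)^2}{|\Aut T|}<\infty.
\]
Let $N$ be multiplication by the number of vertices, and let $\F_{\rm fin}$ be
the space of finitely supported functions. Let $e_a$ be the indicator of the
one-vertex tree with label $a$.

On $\F_{\rm fin}$ define
\[
(\sL_+\psi)(T)=\sum_z\sum_aJ_c\,\varepsilon_{acb}\,\psi(T').
\]
Here $z$ runs over the non-root leaves of $T$, $c$ is the label of $z$, and $b$
is the label of its parent. The tree $T'$ is obtained by deleting $z$ and giving
its parent the label $a$. The adjoint is
\begin{equation}\label{Lminus}
(\sL_-\psi)(T)=\sum_{v\in T}\sum_{b,c}J_c\,\varepsilon_{acb}\,\psi(T'').
\end{equation}
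Here $a$ is the label of $v$, and $T''$ is obtained by giving $v$ the label $b$
and attaching to it a leaf with label $c$. Indeed, both pairings equal the same
sum over trees with a marked non-root leaf, each weighted by the inverse order of
its automorphism group.

A tree with $n+1$ vertices has at most $n$ non-root leaves, and a tree with $n$
vertices has at most $2n$ extensions with a non-zero coefficient. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{Lbound}
\|\sL_\pm\psi\|\leq C\|N\psi\|.
\end{equation}
The same bound holds for the operators $|\sL_\pm|$ obtained by taking absolute
values of the coefficients.

The antisymmetric operator $\sL=\sL_+-\sL_-$ changes $N$ by one, so \eqref{Lbound}
shows that every vector of $\F_{\rm fin}$ is analytic for it. By Nelson's theorem,
$\sL$ generates an orthogonal group $U_t$, and $\F_{\rm fin}$ is a core.
Multiplication by $-1$ to the power of the number of labels different from $a$
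commutes with $\sL$. Hence
\begin{equation}\label{diag}
\ps{e_a,U_te_b}=0\qquad\text{for }a\neq b.
\end{equation}

We shall use the recursive structure of $\F$. For a Hilbert space $\h$, let
$\Gamma(\h)$ be the symmetric Fock space, with vacuum $\Omega$, number operator
$\bn$, and creation and annihilation operators $\sa^*(\cdot)$ and $\sa(\cdot)$.
The second quantizations of an operator $A$ are $\Gamma(A)$ and $\dG(A)$. We also
write $e_a$ for the canonical basis of $\RR^3$, and define the antisymmetric
matrices $M_c$ by $M_cv=v\times e_c$. For a triple $f=(f_1,f_2,f_3)$ in $\h$, set
\[
\sC(f)=\sum_cJ_cM_c\otimes\sa^*(f_c),\qquad\text{so that}\qquad
\sC(f)^\T=-\sum_cJ_cM_c\otimes\sa(f_c),
\]
on $\RR^3\otimes\Gamma(\h)$. With $\|f\|=\max_c\|f_c\|$, we have
\begin{equation}\label{Cbound}
\|\sC(f)\psi\|\leq C\|f\|\,\|(\bn+1)^{1/2}\psi\|.
\end{equation}

A rooted tree consists of a root label and a multiset of subtrees. This gives an
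isometric identification $\F=\RR^3\otimes\Gamma(\F)$, under which
$e_a=e_a\otimes\Omega$. Separating the leaves attached to the root from the other
leaves, we obtain, with $e=(e_1,e_2,e_3)$,
\begin{equation}\label{rec}
\sL=\dG(\sL)+\sC(e)-\sC(e)^\T.
\end{equation}

\subsection{Proof of Proposition~\ref{exist}}

Set
\begin{equation}\label{Gdef}
G_a(t)=\ps{e_a,U_te_a}.
\end{equation}
This triple belongs to $\mathcal C$. It satisfies
$|G_a^{(k)}|\leq\|\sL^ke_a\|$ and $G_a''(0)=-\|\sL e_a\|^2=-\lambda_a$. We show
that it solves \eqref{sc}. Uniqueness is proved in Appendix~\ref{app}.

Realize $\Gamma(\F)$ as the $L^2$ space of the isonormal Gaussian process
$\Phi(f)=\sa^*(f)+\sa(f)$. Then $\Gamma(U_t)$ is the measure preserving shift
that sends $\Phi(f)$ to $\Phi(U_tf)$. By \eqref{diag}, the processes
$B_c(t)=J_c\Phi(U_te_c)$ are independent, with covariances $J_c^2G_c(t-s)$. These
covariances are smooth, so we may take the paths continuous.

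Let $Y(t)$ solve $Y'=Y\sum_cB_c(t)M_c$ with $Y(0)=I$. Its transpose is $R(t)$.
The cocycle property of $Y$ shows that $Y(t)\Gamma(U_t)$ is a strongly continuous
orthogonal group on $\RR^3\otimes\Gamma(\F)$. Elements of $\F_{\rm fin}$ are
polynomials in Gaussian variables, and on them the derivative of this group at
$t=0$ is
\[
\dG(\sL)+\sum_cB_c(0)M_c=\sL,
\]
by \eqref{rec}. Since $\F_{\rm fin}$ is a core, $Y(t)\Gamma(U_t)=U_t$. Taking the
matrix element at $e_a\otimes\Omega$ gives $G_a(t)=\EE Y_{aa}(t)=\EE R_{aa}(t)$.
\qed

\subsection{Exponential decay: proof outline}

We look for a change of basis in which the symmetric part of $\sL$ is negative
definite. For the symmetric operator $W=\sL_++\sL_-$, we have formally
\[
e^{-\theta W}\sL e^{\theta W}=\sL-2\theta[\sL_-,\sL_+]+\cdots.
\]
In the commutator, creating a leaf and removing that same leaf gives a positive
term at every vertex. Creating one leaf and removing another gives an exchange
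term with no sign. Lemma~\ref{sos} shows that the exchange term at a vertex is
compensated by the positive terms of its leaves.

The higher commutators cannot be neglected at a vertex with many children. We
therefore switch off $W$ gradually at such vertices. We also build the change of
basis one generation at a time, following \eqref{rec}. Each step then involves
only a bounded conjugation in finite dimension.

\subsection{Exponential decay: detailed proof}

Let $\h$ be a finite-dimensional Hilbert space with an orthonormal triple
$e=(e_1,e_2,e_3)$. Let $P$ be the projection on its span, and let
$D=\sum_c\lambda_ce_ce_c^\T$. On $\RR^3\otimes\Gamma(\h)$, write $\sC=\sC(e)$ and
$Q=\sC^\T\sC-\sC\sC^\T$. The operator $Q$ commutes with $\bn$.

\begin{lemma}\label{sos}
We have $Q+\dG(D)\geq\lambda$. On the sector $\bn=0$, the operator $Q$ is the
diagonal matrix with entries $\lambda_a$.
\end{lemma}

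\begin{proof}
Write $\sa_c=\sa(e_c)$. The commutation relations give
\[
Q=-\sum_cJ_c^2M_c^2-\sum_{b,c}J_bJ_c\,[M_c,M_b]\otimes\sa_b^*\sa_c.
\]
Moreover, $M_cM_b=e_be_c^\T-\delta_{bc}I$ on $\RR^3$. The first sum therefore
contributes the diagonal matrix with entries $\lambda_a$, which proves the second
claim.

Let $\psi=\sum_ae_a\otimes\psi_a$ and $x_{bc}=\sa_b\psi_c$. Then
\begin{align*}
\ps{\psi,Q\psi}&=\sum_a\lambda_a\|\psi_a\|^2
+2\sum_{b<c}J_bJ_c\bigl(\ps{x_{bc},x_{cb}}-\ps{x_{bb},x_{cc}}\bigr),\\
\ps{\psi,\dG(D)\psi}&=\sum_{b,c}\lambda_b\|x_{bc}\|^2.
\end{align*}
We use $\lambda_b\geq J_c^2$ for the terms with $b\neq c$, and
$\lambda_b=\sum_{c\neq b}J_c^2$ for the terms $x_{bb}$. Adding the two lines,
\[
\ps{\psi,(Q+\dG(D))\psi}\geq\sum_a\lambda_a\|\psi_a\|^2
+\sum_{b<c}\Bigl(\|J_cx_{bc}+J_bx_{cb}\|^2+\|J_cx_{bb}-J_bx_{cc}\|^2\Bigr).
\qedhere
\]
\end{proof}

Let $\theta,\eta>0$. Consider an operator $A$ on $\h$ and two triples $f,g$ in
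$\h$. We call $(A,f,g)$ \emph{stable} if
\begin{enumerate}
\item[(i)] $-A_s/(2\theta)\geq D-\eta P+\frac\lambda4(I-P)$;
\item[(ii)] $\|Ae\|\leq|J|+1$ and $\|A^\T e\|\leq|J|+1$;
\item[(iii)] $\|f-e\|\leq\theta^{1/2}$ and $\|g-e\|\leq\theta^{1/2}$;
\item[(iv)] $\|f-g+\theta(A-A^\T)e\|\leq\theta^{5/4}$.
\end{enumerate}

Given integers $m>n_*\geq4$, let $\h'$ be the subspace $\bn\leq m$ of
$\RR^3\otimes\Gamma(\h)$, with the orthonormal triple $e'_a=e_a\otimes\Omega$.
Let $\widehat A$ be the compression to $\h'$ of
$\dG(A)+\sC(f)-\sC(g)^\T$. Put $\varphi(n)=(1-n/n_*)_+$, abbreviate
$\varphi=\varphi(\bn)$, and define
\[
W=\sC\varphi+\varphi\,\sC^\T,\qquad
A'=e^{-\theta W}\widehat Ae^{\theta W},\qquad
f'=e^{-\theta W}e',\qquad g'=e^{\theta W}e'.
\]

\begin{lemma}\label{step}
Under Assumption~\ref{ass}, there exist $n_*$, $\eta\leq\lambda/2$ and
$\theta\leq1$ with $2\theta|J|^2\leq1$, depending only on $J$, with the following
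property. For all $\h$ and all $m>n_*$, if $(A,f,g)$ is stable, then so is
$(A',f',g')$.
\end{lemma}

\begin{proof}
We write $O_*(\cdot)$ for a norm bound whose constant depends only on $J$ and
$n_*$. We shall choose $n_*$ and $\eta$ first, and $\theta$ last.

\emph{Expansion in $\theta$.} The operator $W$ is symmetric, acts within the
sectors $\bn\leq n_*$, and is $O_*(1)$. Since $m>n_*$, the compression does not
affect $[W,\widehat A]$. The identity $[\dG(A),\sa^*(v)]=\sa^*(Av)$ gives
\begin{equation}\label{c1}
[W,\dG(A)]=-\sC(Ae)\varphi+\varphi\,\sC(A^\T e)^\T,
\end{equation}
which is $O_*(1)$ by (ii). By (iii),
\begin{equation}\label{c2}
[W,\sC(f)-\sC(g)^\T]=[W,\sC-\sC^\T]+O_*(\theta^{1/2}).
\end{equation}
Thus $[W,\widehat A]=O_*(1)$. The derivative in $\theta$ of
$e^{-\theta W}\widehat Ae^{\theta W}$, for fixed $\widehat A$, is
$-e^{-\theta W}[W,\widehat A]e^{\theta W}$. Therefore
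\begin{equation}\label{exp}
A'=\widehat A-\theta[W,\widehat A]+O_*(\theta^2)=\widehat A+O_*(\theta).
\end{equation}

\emph{Conditions (ii)--(iv).} We have $\widehat Ae'=\sC(f)e'$ and
$\widehat A^\T e'=-\sC(g)e'$. Hence
\[
A'e'=\sC e'+O_*(\theta^{1/2}),\qquad A'^\T e'=-\sC e'+O_*(\theta^{1/2}).
\]
Since $\|\sC e'_a\|^2=\lambda_a\leq|J|^2$, condition (ii) holds for small
$\theta$. Next, $We'=\sC e'$, so
\[
f'=e'-\theta\sC e'+O_*(\theta^2),\qquad g'=e'+\theta\sC e'+O_*(\theta^2).
\]
This gives (iii). It also gives
$f'-g'+\theta(A'-A'^\T)e'=O_*(\theta^{3/2})$, which implies (iv).

\emph{Condition (i).} Put $u=(A-A^\T)e$. By \eqref{c1}--\eqref{exp}, as quadratic
forms on $\h'$,
\begin{equation}\label{sym}
A'_s=\dG(A_s)+\sC(f-g+\theta u)_s-\theta\bigl(\sC(u)(1-\varphi)\bigr)_s
-\theta[W,\sC-\sC^\T]+O_*(\theta^{3/2}).
\end{equation}
If $X$ raises $\bn$ by a fixed amount and has norm at most $\beta(n)$ on the
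sector $\bn=n$, with $\beta$ non-decreasing, then $\pm X_s\leq\beta(\bn)$. By
\eqref{Cbound}, (iv) and (ii), the second and third terms of \eqref{sym} are thus
at most
\[
C\theta^{5/4}\sqrt{\bn+1}\qquad\text{and}\qquad C\theta(1-\varphi)\sqrt{\bn+1}
\]
respectively. For the fourth term, $[W,\sC-\sC^\T]=2Z_s$, where
\[
Z=[\sC\varphi,\sC-\sC^\T]
=Q\varphi+\sC^2\bigl(\varphi(\bn+1)-\varphi(\bn)\bigr)
-\sC\sC^\T\bigl(\varphi(\bn-1)-\varphi(\bn)\bigr).
\]
The increments of $\varphi$ are at most $1/n_*$, so
$Z_s\geq\varphi Q-C(\bn+1)/n_*$.

Let $\bn_0=\dG(P)$. Applying (i) to $\dG(A_s)$, we arrive at
\begin{multline}\label{main}
-\frac{A'_s}{2\theta}\geq\dG(D)+\varphi Q-\eta\bn_0+\frac\lambda4(\bn-\bn_0)\\
-C_0\Bigl(\frac{\bn+1}{n_*}+(1-\varphi)\sqrt{\bn+1}\Bigr)
-C_*\theta^{1/4}(\bn+1).
\end{multline}
Here $C_0$ depends only on $J$, and $C_*$ only on $J$ and $n_*$. We set
$\eta=(C_0+1)/n_*$. The right-hand side of \eqref{main} commutes with $\bn$, so
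we can examine each sector separately.

Let $P'$ and $D'$ be the analogues of $P$ and $D$ on $\h'$. The sector $\bn=0$ is
the range of $P'$. There, by Lemma~\ref{sos}, the right-hand side equals
$D'-C_0/n_*-C_*\theta^{1/4}$. This is at least $D'-\eta$ for small $\theta$.

For the other sectors, Lemma~\ref{sos} and $\dG(D)\geq\lambda\bn_0$ give
\[
\dG(D)+\varphi Q=\varphi\bigl(Q+\dG(D)\bigr)+(1-\varphi)\dG(D)
\geq\lambda\varphi+\lambda(1-\varphi)\bn_0.
\]
Since $0\leq\bn_0\leq\bn$, the right-hand side of \eqref{main} on the sector
$\bn=n$ is at least $b(n)-C_*\theta^{1/4}(n+1)$, where
\[
b(n)=\lambda\varphi(n)+\frac\lambda4(1-\varphi(n))n-\eta n
-C_0\Bigl(\frac{n+1}{n_*}+(1-\varphi(n))\sqrt{n+1}\Bigr).
\]
For $1\leq n\leq n_*$,
\[
b(n)=\lambda+\frac1{n_*}\Bigl(\frac\lambda4n^2-(\lambda+C_0+1)n-C_0(n+1)
-C_0n\sqrt{n+1}\Bigr)\geq\lambda-\frac C{n_*}.
\]
For $n>n_*$,
\[
b(n)=\frac\lambda4n-\frac{(C_0+1)n+C_0(n+1)}{n_*}-C_0\sqrt{n+1}.
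\]
Fix $n_*$ so large that $\eta\leq\lambda/2$, that $b(n)\geq\lambda/2$ in the first
range, and that $b(n)\geq\lambda n/8$ in the second. Then
$\inf_{n\geq1}(b(n)-\lambda/4)/(n+1)>0$. For small $\theta$, the right-hand side
of \eqref{main} is therefore at least $\lambda/4$ on every sector $\bn\geq1$.
This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decay}]
Fix the constants of Lemma~\ref{step} and an integer $m>n_*$. Let $\h_0=\RR^3$
and $L_0=-2\theta|J|^2I$. Recursively, let $\h_{k+1}=\h_k'$, and let $L_{k+1}$ be
the compression to $\h_{k+1}$ of $\dG(L_k)+\sC(e)-\sC(e)^\T$.

We claim that there are invertible operators $\Sigma_k$ for which
\[
(A_k,f,g)=\bigl(\Sigma_k^{-1}L_k\Sigma_k,\ \Sigma_k^{-1}e,\ \Sigma_k^\T e\bigr)
\]
is stable. For $k=0$, take $\Sigma_0=I$. For the induction step, use
\[
\Gamma(\Sigma_k)^{-1}\sa^*(v)\Gamma(\Sigma_k)=\sa^*(\Sigma_k^{-1}v),\qquad
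\Gamma(\Sigma_k)^{-1}\sa(v)\Gamma(\Sigma_k)=\sa(\Sigma_k^\T v).
\]
These identities give
$\Gamma(\Sigma_k)^{-1}L_{k+1}\Gamma(\Sigma_k)=\widehat{A_k}$. Since
$\Gamma(\Sigma_k)$ and its adjoint fix $e'$, Lemma~\ref{step} proves the claim
with $\Sigma_{k+1}=\Gamma(\Sigma_k)e^{\theta W}$.

Condition (i) implies $(A_k)_s\leq-\gamma$ with $\gamma=\theta\lambda/2$.
Condition (iii) implies $\|f\|,\|g\|\leq2$. Consequently,
\begin{equation}\label{unif}
|\ps{e_a,e^{tL_k}e_a}|=|\ps{g_a,e^{tA_k}f_a}|\leq4e^{-\gamma t},\qquad t\geq0.
\end{equation}

Now take $k=m$. The space $\h_m$ is the subspace of $\F$ spanned by the trees of
height at most $m$ in which no vertex has more than $m$ children. By
\eqref{rec}, $L_m$ is the compression of $\sL$ to $\h_m$, minus $2\theta|J|^2$
times the number of vertices at depth $m$. Extend it by zero on $\h_m^\perp$.
Then $(L_m)_s\leq0$, and for each $\psi\in\F_{\rm fin}$ we have $L_m\psi=\sL\psi$
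for all large $m$. By the Trotter--Kato theorem, $e^{tL_m}e_a\to U_te_a$. The
theorem follows from \eqref{unif}, \eqref{Gdef} and the evenness of $G_a$.
\end{proof}

\section{Proofs of Theorems~\ref{local} and~\ref{transport}}\label{s5}

\subsection{Embedding the trees in the lattice}

The Hermitian observables form a Hilbert space with inner product $\tau(AB)$, on
which $\cL$ is antisymmetric. This space is the orthogonal sum of the spaces
$\mathcal H_X$, $X\subset\Lambda$, spanned by products of traceless Hermitian
matrices at the sites of $X$. The monomials
$s_X^\alpha=\prod_{x\in X}s_x^{\alpha(x)}$, for $\alpha:X\to\{1,2,3\}$, are
orthonormal. They span a subspace $\mathcal V_X$ of $\mathcal H_X$.

We treat two settings together.
\begin{enumerate}
\item[(I)] Under Hypothesis~\ref{h1}, call $X$ \emph{admissible} if it contains
$o$ and induces a tree. Its root is $o$. A labelling $\alpha$ of $X$ defines a
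rooted labelled tree $T(X,\alpha)$. We work on $\F$ and put $\nu=1$.
\item[(II)] Under Hypothesis~\ref{h2}, call $X$ \emph{admissible} if it induces a
tree with exactly one edge $\{x,x+\bu\}$ parallel to $\bu$. Its roots are $x$ and
$x+\bu$. Cutting this edge gives an ordered pair $T(X,\alpha)$ of rooted labelled
trees. We work on $\F\otimes\F$ and put $\nu=|\Lambda|^{-1/2}$. Here $\sL_\pm$,
$U_t$ and $N$ stand for $\sL_\pm\otimes I+I\otimes\sL_\pm$, $U_t\otimes U_t$ and
the total number of vertices. The bound \eqref{Lbound} and the core property
still hold.
\end{enumerate}
Let $w(X)$ be the product of the weights of the edges of $X$, omitting in (II)
the edge between the roots. Define
\[
\iota\psi=\nu\sum_{X\text{ admissible}}\ \sum_\alpha
w(X)\,\psi(T(X,\alpha))\,s_X^\alpha.
\]
Each $(X,\alpha)$ of type $T$ arises from exactly $|\Aut T|$ embeddings of $T$.
Hence
\begin{equation}\label{iso}
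\ps{\iota\psi,\iota\psi'}=\ps{\psi,p\,\psi'},
\end{equation}
where $p(T)$ is the sum of $\nu^2w(X)^2$ over the embeddings of $T$ as an
admissible set. Summing over one leaf at a time and using $\sum_yw_{xy}^2=1$, we
get $p\leq1$. Thus $\iota$ is a contraction.

\begin{lemma}\label{inter}
For finitely supported $\psi$, we have
$\|(\cL\iota-\iota\sL)\psi\|\leq C\sqrt\kappa\,\|N^2\psi\|$.
\end{lemma}

\begin{proof}
Both $\cL$ and $\sL$ change the size of the support by at most one. It therefore
suffices to treat a $\psi$ supported on $N=n$.

Write $\cL=\sum_{\{v,z\}}w_{vz}\cL_{vz}$, with
$\cL_{vz}=i\rho[\sum_cJ_cs_v^cs_z^c,\cdot\,]$. If $v\in X$ and $z\notin X$, then
$\cL_{vz}$ acts on $\mathcal V_X$ as the map
$E_{vz}:\mathcal V_X\to\mathcal V_{X\cup\{z\}}$ that replaces $s_v^a$ by
$\sum_{b,c}J_c\varepsilon_{acb}s_v^bs_z^c$. If $v,z\in X$, then on $\mathcal V_X$
\[
\cL_{vz}=-E_{vz}^\T-E_{zv}^\T+\mathcal R_{vz},\qquad
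\mathcal R_{vz}:\mathcal V_X\to\mathcal H_X.
\]
Indeed, there is no component in $\mathcal H_{X\setminus\{v,z\}}$, because a
commutator is traceless. The components in $\mathcal H_{X\setminus\{z\}}$ and
$\mathcal H_{X\setminus\{v\}}$ are determined by the antisymmetry of $\cL_{vz}$,
since $i[s^c,\cdot\,]$ preserves both the span of the $s^a$ and its orthogonal
complement. All these maps have norm at most $C$, uniformly in $S$, because
$\cL_{vz}(s_v^as_z^b)$ is a bounded linear combination of products of three spin
operators.

We use the Schur test in the following form. Consider a sum of maps of norm at
most $r$, each going from one space $\mathcal V_X$ to one space $\mathcal H_Y$.
If each $X$ is the source of at most $k$ maps and each $Y$ is the target of at
most $k'$, then the sum has norm at most $r\sqrt{kk'}$. Below,
$r\leq C\max|w_{xy}|=C\sqrt{\kappa/q}$.

Let $X$ be admissible with $|X|\leq n$, and let $v\in X$. Call a neighbor $z$ of
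$v$ \emph{free} if $z\notin X$ and $X\cup\{z\}$ is admissible. A neighbor that is
not free lies in $X$, or is a common neighbor of $v$ and another point of $X$, or
equals $v\pm\bu$ in setting (II). There are at most $nq$ such neighbors, so
\begin{equation}\label{free}
1-n\kappa\leq\sum_{z\text{ free}}w_{vz}^2\leq1.
\end{equation}

The terms of $\cL\iota\psi$ are of five kinds.
\begin{enumerate}
\item \emph{A free neighbor is added.} By the definition of $\sL_+$, these terms
sum to $\iota\sL_+\psi$.

\item \emph{A non-root leaf $z$ is removed by its parent $v$.} The remaining set
is admissible, and $z$ is free for it. These terms sum to $-\iota\sL_-\psi$,
except that the summand of index $v$ in \eqref{Lminus} is multiplied by the sum
in \eqref{free}. By \eqref{iso} and \eqref{Lbound}, the difference has norm at
most $n\kappa\,\bigl\||\sL_-|\,|\psi|\bigr\|\leq Cn^2\kappa\|\psi\|$.

\item \emph{A neighbor that is not free is added.} The Schur test applies with
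$k=n^2q$ and $k'=(n+1)^2$. It gives the bound $Cn^2\sqrt\kappa\|\psi\|$.

\item \emph{A vertex $z$ that is a root, or has degree at least two in $X$, is
removed by a neighbor $v$.} Here $k=2n$. Given the target $Y$ and $v\in Y$, the
site $z$ is either a common neighbor of $v$ and another point of $Y$, or a root
of degree one. In the latter case $z=o$ or $z=v\pm\bu$. So we may take
$k'=n(nq+2)$, and the bound is $Cn^{3/2}\sqrt\kappa\|\psi\|$.

\item \emph{The terms $\mathcal R_{vz}$.} Here $k=k'=n$, and the bound is
$Cn\sqrt\kappa\|\psi\|$.
\end{enumerate}
Since $\kappa\leq1$, the lemma follows.
\end{proof}

\begin{proposition}\label{dyn}
For finitely supported $\psi$ and $t\geq0$,
\[
\|e^{t\cL}\iota\psi-\iota U_t\psi\|\leq C\sqrt\kappa\,e^{Ct}\|N^2\psi\|.
\]
\end{proposition}

\begin{proof}
Take $m\geq|\Lambda|$ so large that $\psi$ is supported on $N\leq m$. Let
$\sL^{(m)}$ be the compression of $\sL$ to this finite-dimensional subspace, and
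let $\psi_t=\exp(t\sL^{(m)})\psi$. Write $\psi_{t,n}$ for its component with
$N=n$. By \eqref{Lbound},
\[
\frac d{dt}\|N^2\psi_t\|^2
=2\sum_{n<m}\bigl((n+1)^4-n^4\bigr)\ps{\psi_{t,n+1},\sL_+\psi_{t,n}}
\leq C\|N^2\psi_t\|^2.
\]
Thus $\|N^2\psi_t\|\leq e^{Ct}\|N^2\psi\|$. Since $\iota$ vanishes on trees with
more than $|\Lambda|$ vertices, $\iota\sL^{(m)}\psi_s=\iota\sL\psi_s$. Duhamel's
formula gives
\[
e^{t\cL}\iota\psi-\iota\psi_t=\int_0^te^{(t-s)\cL}(\cL\iota-\iota\sL)\psi_s\,ds.
\]
Apply Lemma~\ref{inter}, and then let $m\to\infty$ using the Trotter--Kato
theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{local}}

In setting (I), $s_o^a=\iota e_a$, and $p=1$ on one-vertex trees. The first bound
follows from Proposition~\ref{dyn}, \eqref{iso} and \eqref{Gdef}.

For the second bound, we may assume $\kappa<1$. Take $T=\delta\log(1/\kappa)$,
with $\delta=\delta(J)>0$ so small that $|F_a-G_a|\leq C\kappa^{1/4}$ on
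$[-T,T]$. By Theorem~\ref{decay},
\[
\int_{-T}^TF_a^2\leq C+CT\sqrt\kappa\leq C.
\]
The function $F_a^2$ is positive definite, and $\chi(t)=(1-|t|/T)_+$ has a
non-negative Fourier transform. Therefore, for every $t_1\in\RR$,
\[
\int\chi(t-t_1)F_a(t)^2\,dt\leq\int\chi(t)F_a(t)^2\,dt\leq C.
\]
So the integral of $F_a^2$ over any interval of length $T$ is at most $2C$. An
interval of length $\log(1/\kappa)$ is covered by $\lceil1/\delta\rceil$ such
intervals. \qed

\subsection{Proof of Theorem~\ref{transport}}

We work in setting (II), where $dw^2=1/2$. We write $U_t\otimes U_t$ in full, so
that $U_t$ and $\sL$ again act on $\F$.

\emph{The spin current.} We have $|\Lambda|^{-1/2}I^S=wJ_1\,\iota\xi_S$, with
$\xi_S=e_1\otimes e_2-e_2\otimes e_1$, and $p=1$ on the support of $\xi_S$. By
\eqref{diag},
\[
\ps{\xi_S,(U_t\otimes U_t)\xi_S}=2G_1(t)G_2(t).
\]
When $J_1=J_2$, a rotation by $\pi/2$ about the third axis shows that
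$(G_2,G_1,G_3)$ also solves \eqref{sc}. Hence $G_1=G_2$ by uniqueness.
Proposition~\ref{dyn} and \eqref{iso} now give item 1 for $K_S$.

\emph{The energy current.} For $y=x+\bu$,
\[
j^E_{xy}=\frac{\rho w}2\sum_cJ_c\Bigl(\sum_{z\neq y}w_{xz}(\cL_{xz}s_x^c)\,s_y^c
-s_x^c\sum_{z\neq x}w_{yz}\,\cL_{yz}s_y^c\Bigr).
\]
The torus has no triangles, so $\{x,y,z\}$ is admissible unless $z=x-\bu$ or
$z=y+\bu$. Each exceptional term is supported on three consecutive collinear
sites, and each such set occurs twice in the sum over $x$. Therefore
\[
|\Lambda|^{-1/2}I^E=\frac{\rho w}2(\iota\xi_E+r),\qquad
\xi_E=\sum_cJ_c(\sL e_c\otimes e_c-e_c\otimes\sL e_c),\qquad \|r\|\leq Cw.
\]
On the support of $\xi_E$ we have $p=1-1/d$. Also,
$\tau(H^2)=|\Lambda|\rho^2|J|^2/2$. Proposition~\ref{dyn} and \eqref{iso} give
\[
\Bigl|K_E(t)-\frac1{4|J|^2}\ps{\xi_E,(U_t\otimes U_t)\xi_E}\Bigr|
\leq\frac{Ce^{Ct}}{\sqrt d}.
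\]
Differentiating \eqref{diag} shows that the terms with different indices $c$
vanish. For the others, \eqref{Gdef} gives
\[
\ps{e_c,U_t\sL e_c}=G_c',\qquad \ps{\sL e_c,U_te_c}=-G_c',\qquad
\ps{\sL e_c,U_t\sL e_c}=-G_c''.
\]
The inner product is thus $2\sum_cJ_c^2((G_c')^2-G_cG_c'')$. This proves item 1.

\emph{The Green--Kubo integrals.} By Theorem~\ref{decay} and the comment after
it, $k_S$ and $k_E$ decay exponentially. Since $G_a'(0)=0$, integration by parts
gives $-\int_0^\infty G_aG_a''=\int_0^\infty(G_a')^2$, and hence the formula for
$\cD_E$. It is positive because $G_a''(0)=-\lambda_a<0$. If $J_1=J_2$, then
Assumption~\ref{ass} forces $J_1\neq0$, so $\cD_S>0$. This proves item 2.

\emph{The mean square displacements.} Fix $d$ and $S$. We use the standard
consequences of the Lieb--Robinson bound \cite[Sec.~6.2.1]{BR97}. Correlations of
traceless local observables decay in the distance faster than any power,
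uniformly in $\ell$ and locally uniformly in time. They converge to those of the
system on $\ZZ^d$ as $\ell\to\infty$. Hence $K_\#$ has a limit $K_\#^\infty$,
which satisfies item 1.

Let $n_x$ denote $s_x^3$ or $h_x$. Then
\[
\frac{d^2}{dt^2}\tau\bigl(n_x(t)n_0\bigr)=-\tau\bigl((\cL n_x)(t)\,\cL n_0\bigr).
\]
Insert the continuity equation in both factors and sum by parts twice against
$|x|^2$. By the symmetry between the $d$ directions, we obtain
$(\sigma_\#^2)''=2K_\#^\infty$. The function $\sigma_\#^2$ is even, with
$\sigma_S^2(0)=0$ and $\sigma_E^2(0)=1/2$. So
\[
\sigma_\#^2(t)=\sigma_\#^2(0)+2\int_0^t(t-s)K_\#^\infty(s)\,ds.
\]
The exponential decay of $k_\#$ gives
$|\int_0^t(t-s)k_\#(s)\,ds-\cD_\#t|\leq C$. Together with item 1, this proves
item 3. \qed

\appendix

\section{Uniqueness in Proposition~\ref{exist}}\label{app}

Let $G\in\mathcal C$. Since $\EE\exp\int_0^t|B(s)|\,ds<\infty$, we may expand
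$R(t)$ in its Dyson series and take expectations term by term. Wick's formula
gives
\[
\EE R_{aa}(t)=1+\sum_{k\geq1}\int_{0<t_1<\cdots<t_{2k}<t}
\sum_{\pi}\sum_{c}\alpha_{a,\pi,c}
\prod_{\{i,j\}\in\pi}J_{c_{ij}}^2G_{c_{ij}}(t_j-t_i)\,dt_1\cdots dt_{2k}.
\]
Here $\pi$ runs over the pairings of $\{1,\ldots,2k\}$, and $c$ assigns an index
in $\{1,2,3\}$ to each pair. The coefficient $\alpha_{a,\pi,c}$ is an entry of a
product of the matrices $M_1,M_2,M_3$. It does not depend on $G$, and has modulus
at most one.

Let $G$ and $\widetilde G$ be two solutions, and put
$\Delta=\max_a|G_a-\widetilde G_a|$. Summing over pairings and integrating over
the ordered times amounts to $1/k!$ times an integral over $k$ independent pairs
$0<s<s'<t$. Since $|G_a|,|\widetilde G_a|\leq1$, telescoping the products yields
\[
\Delta(t)\leq|J|^2e^{|J|^2t^2/2}\int_0^t(t-s)\Delta(s)\,ds.
\]
Gr\"onwall's lemma gives $\Delta=0$. \qed

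\begin{thebibliography}{BGU26}

\bibitem[BGU26]{BGU26} P.~Bieniek, T.~Gr\"a{\ss}er, and G.~S. Uhrig.
Dynamical mean-field theory for dense spin systems at finite temperature.
arXiv:2604.21563, 2026.

\bibitem[BH70]{BH70} M.~Blume and J.~Hubbard.
Spin correlation functions at high temperatures.
\emph{Phys. Rev. B}, 1:3815, 1970.

\bibitem[BLM15]{BLM15} M.~Bayati, M.~Lelarge, and A.~Montanari.
Universality in polytope phase transitions and message passing algorithms.
\emph{Ann. Appl. Probab.}, 25(2):753--822, 2015.

\bibitem[BLR00]{BLR00} F.~Bonetto, J.~L. Lebowitz, and L.~Rey-Bellet.
Fourier's law: a challenge to theorists.
In \emph{Mathematical Physics 2000}, pages 128--150. Imperial College Press, 2000.

\bibitem[BM65]{BM65} H.~S. Bennett and P.~C. Martin.
Spin diffusion in the Heisenberg paramagnet.
\emph{Phys. Rev.}, 138:A608, 1965.

\bibitem[BR97]{BR97} O.~Bratteli and D.~W. Robinson.
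\emph{Operator Algebras and Quantum Statistical Mechanics 2}.
Springer, second edition, 1997.

\bibitem[dG58]{dG58} P.-G. de~Gennes.
Inelastic magnetic scattering of neutrons at high temperatures.
\emph{J. Phys. Chem. Solids}, 4:223, 1958.

\bibitem[EN00]{EN00} K.-J. Engel and R.~Nagel.
\emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

\bibitem[FPP25]{FPP25} S.~Farhat, D.~P\'erice, and S.~Petrat.
Mean-field dynamics of the Bose--Hubbard model in high dimension.
arXiv:2501.05304, 2025.

\bibitem[GBH21]{GBH21} T.~Gr\"a{\ss}er, P.~Bleicker, D.-B. Hering,
M.~Yarmohammadi, and G.~S. Uhrig.
Dynamic mean-field theory for dense spin systems at infinite temperature.
\emph{Phys. Rev. Research}, 3:043168, 2021.

\bibitem[Hac24]{Hac24} W.~Hachem.
Approximate Message Passing for sparse matrices with application to the
equilibria of large ecological Lotka--Volterra systems.
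\emph{Stochastic Process. Appl.}, 170:104276, 2024.

\bibitem[HO07]{HO07} A.~Hora and N.~Obata.
\emph{Quantum Probability and Spectral Analysis of Graphs}. Springer, 2007.

\bibitem[JP96]{JP96} V.~Jak\v{s}i\'c and C.-A. Pillet.
On a model for quantum friction III. Ergodic properties of the spin-boson system.
\emph{Comm. Math. Phys.}, 178:627--651, 1996.

\bibitem[Kop93]{Kop93} P.~Kopietz.
Thouless number and spin diffusion in quantum Heisenberg ferromagnets.
arXiv:cond-mat/9307042, 1993.

\bibitem[Mou81]{Mou81} E.~Mourre.
Absence of singular continuous spectrum for certain self-adjoint operators.
\emph{Comm. Math. Phys.}, 78:391--408, 1981.

\bibitem[PCA19]{PCA19} D.~E. Parker, X.~Cao, A.~Avdoshkin, T.~Scaffidi, and
E.~Altman. A universal operator growth hypothesis.
\emph{Phys. Rev. X}, 9:041017, 2019.

\bibitem[Pro26]{Pro26}
\emph{Propagation of correlations in quantum magnets at infinite temperature}.
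arXiv:2612.39142, 2026.

\bibitem[RS75]{RS75} M.~Reed and B.~Simon.
\emph{Methods of Modern Mathematical Physics II}. Academic Press, 1975.

\bibitem[TK21]{TK21} D.~Tarasevych and P.~Kopietz.
Dissipative spin dynamics in hot quantum paramagnets. arXiv:2104.04270, 2021.

\bibitem[Vil09]{Vil09} C.~Villani.
Hypocoercivity. \emph{Mem. Amer. Math. Soc.}, 202(950), 2009.

\bibitem[Zob88]{Zob88} V.~E. Zobov.
Autocorrelation function of a Heisenberg paramagnet in the approximation of a
self-consistent fluctuating field.
\emph{Theoret. and Math. Phys.}, 77(3):1299--1309, 1988.

\bibitem[Zob90]{Zob90} V.~E. Zobov.
Autocorrelation functions of the anisotropic Heisenberg paramagnet in the
approximation of a self-consistent fluctuating field.
\emph{Teoret. Mat. Fiz.}, 84(1):111--119, 1990.

\bibitem[Zob00]{Zob00} V.~E. Zobov.
Singular points of time-dependent correlation functions of spin systems on
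large-dimensional lattices at high temperatures.
\emph{Teoret. Mat. Fiz.}, 123(1):116--131, 2000.

\end{thebibliography}

\end{document}
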